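\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\|#1\|}

\title{Critical sets of elliptic equations:\\ a proof by polynomial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

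\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve a linear second order elliptic equation with Lipschitz leading coefficients, and suppose that its frequency on the unit ball is bounded. Cheeger, Naber and Valtorta estimated the volume of tubes around the quantitative strata $\cS^k_{\eta,r}$ and around the effective critical set $\cC_r(u)$. We give a short proof of their theorem which uses no monotonicity formula, no cone-splitting and no decomposition by good and bad scales. Unique continuation shows that $u$ is close to a polynomial of bounded degree on every small ball. The implicit function theorem bounds the strata of a polynomial, and the resulting covering is iterated. A separate slicing argument removes the loss in the exponent, and so recovers the $(n-2)$-Hausdorff estimate without any further smoothness assumption.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

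This paper concerns the critical set $\cC(u)=\{x:\nabla u(x)=0\}$ of a nonconstant weak solution $u\in W^{1,2}(B_1)$ of
\begin{equation}\label{eq}
\partial_i(a^{ij}\partial_j u)+b^i\partial_i u=0 .
\end{equation}
Here $B_s=B_s(0)\subseteq\R^n$, $n\ge2$, the matrix $a=(a^{ij})$ is symmetric, and
\begin{equation}\label{coef}
(1+\lambda)^{-1}I\le a\le(1+\lambda)I,\qquad \operatorname{Lip}(a^{ij})\le\lambda,\qquad |b^i|\le\lambda .
\end{equation}
The only quantitative assumption on $u$ is a bound for its normalized frequency at a single scale:
\begin{equation}\label{freq}
\bar N^u(0,1)=\frac{\int_{B_1}|\nabla u|^2}{\int_{\partial B_1}(u-u(0))^2}\le\Lambda .
\end{equation}

\paragraph{Earlier work}
For smooth coefficients, the $(n-2)$-dimensional measure of singular and critical sets was studied in \cite{HHL,HHHN}. For Lipschitz coefficients, Cheeger, Naber and Valtorta \cite{CNV} introduced a quantitative stratification and proved Theorems \ref{t:strata} and \ref{t:crit} below. They construct a generalized frequency, following \cite{GL}, and prove that it is almost monotone. They then establish quantitative rigidity and cone-splitting, and decompose the domain according to the scales at which the frequency drops.

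Naber and Valtorta \cite{NV} obtained the sharp exponent for the critical set, with explicit constants. Under a doubling hypothesis, Huang and Jiang \cite{HJ} obtained it for all strata and H\"older coefficients, and Jiang and Wang \cite{JW} treated critical sets for Dini coefficients. These proofs also rest on an almost monotone quantity and on cone-splitting, together with finer inductive coverings. For harmonic functions, the optimal dependence of $H^{n-2}(\cC(u))$ on the doubling index was recently found in \cite{FGJW}; see also \cite{SZ}. Those arguments use analyticity.

\paragraph{The method}
The estimates proved here are known; our contribution is the proof. It has three steps.
\begin{enumerate}
\item The $k$-th stratum of a polynomial lies in finitely many $k$-dimensional manifolds. It is therefore covered by balls whose diameters satisfy $\sum t_i^{k+\eta}\le1$. Such a covering also works for nearby functions (Section \ref{s:poly}).
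\item On every small ball, $u$ is close to a polynomial of bounded degree, relative to its own size. Unique continuation provides one scale at which this holds, and a Schauder-type iteration carries it to all smaller scales (Section \ref{ss:approx}).
\item Hence the covering of step 1 can be repeated inside each of its own balls (Section \ref{ss:mink}).
\end{enumerate}
The polynomials need not be homogeneous or harmonic, and those used on different balls need not be related. This is why no monotone quantity is required. Apart from textbook elliptic estimates, the only input from PDE is the qualitative strong unique continuation theorem of \cite{AKS}. As in \cite{CNV}, the constants come from compactness and are not explicit.

The individual devices have antecedents. The use of the implicit function theorem in step 1 goes back to \cite{CF,HS}. Step 2 is a relative version of the polynomial approximation scheme of Campanato and Caffarelli \cite{Caf}. Related pointwise expansions appear in \cite{Han}, and harmonic approximation replaces the frequency in \cite{HJ}. Han, Hardt and Lin \cite{HHL} iterate a covering obtained by compactness. The principle that local approximation by model sets bounds Minkowski dimension is developed in \cite{BL}, and is applied to zero sets of harmonic polynomials in \cite{BET}.

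\subsection{The First-Order and Quantitative Stratifications}

We use the definitions of \cite[Section 1]{CNV}. If $f$ is defined on a ball containing $B_s(x)$, put
\[
T_{x,s}f(y)=\frac{f(x+sy)-f(x)}{\big(\fint_{\partial B_1}(f(x+sz)-f(x))^2\,dz\big)^{1/2}}
\]
whenever the denominator is nonzero. A polynomial $P$ is \emph{normalized} if $\fint_{\partial B_1}P^2=1$. It is \emph{$k$-symmetric} if it is homogeneous and invariant under translations along a $k$-dimensional subspace.

For a nonconstant polynomial $p$, the functions $T_{x,s}p$ converge locally uniformly as $s\to0$ to $T_xp$, the normalized lowest order term of $p(x+\cdot)-p(x)$. The first-order strata of $p$ are
\[
\cS^k(p)=\{x\in\R^n: T_xp\text{ is not $(k+1)$-symmetric}\}.
\]

\begin{definition}
A function $f$ is \emph{$(k,\eta,s,x)$-symmetric} if $\fint_{B_1}|T_{x,s}f-P|^2<\eta$ for some normalized $k$-symmetric polynomial $P$. The stratum $\cS^k_{\eta,r}(f)$ consists of the points $x$ such that $f$ is not $(k+1,\eta,s,x)$-symmetric for any $s\ge r$ with $B_s(x)$ in the domain of $f$.
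\end{definition}

These sets shrink as $r$ decreases. We write $\cS^k_{\eta,r}=\cS^k_{\eta,r}(u)$, and $B_r(E)$ for the open $r$-neighborhood of a set $E$.

\begin{theorem}[{\cite[Theorem 1.10]{CNV}}]\label{t:strata}
Let $u$ satisfy \eqref{eq}, \eqref{coef} and \eqref{freq}.
\begin{enumerate}
\item For $\eta>0$, $0\le k\le n-2$ and $0<r\le1$,
\[
\Vol\big(B_r(\cS^k_{\eta,r})\cap B_{1/2}\big)\le C(n,\lambda,\Lambda,\eta)\,r^{n-k-\eta}.
\]
\item For $\epsilon>0$ and $0\le\alpha<1$ there is $\bar\eta(n,\epsilon,\alpha,\lambda,\Lambda)>0$ with the following property. If $\eta<\bar\eta$ and $x\in\overline B_{3/4}\setminus\cS^{n-2}_{\eta,r}$, then $\norm{T_{x,r}u-L}_{C^{1,\alpha}(B_{1/2})}<\epsilon$ for some normalized linear function $L$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part 2 is an interior statement; in \cite[Proposition 3.14]{CNV} the point $x$ lies in $B_{1/2}$. Some such restriction is needed. In the plane, take $u=\operatorname{Re}F$ with $F'(z)=\big(\frac{z-x}{1-xz}\big)^m$, where $m$ is large and then $x\in(0,1)$ is close to $1$. Then $\bar N^u(0,1)\le2$ and $x$ is critical. But for small $s$, both $T_{x,s}u$ and the normalized multiple of $y_1^m$ have mean square $O(1/m)$ on $B_1$. So $x\notin\cS^0_{\eta,r}$ for small $r$.
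\end{remark}

\subsection{The Main Estimates on the Critical Set}

A normalized linear function has $|\nabla L|=\sqrt n$. Let $r_x$ be the supremum of the $s$ for which $\norm{T_{x,s}u-L}_{C^1(B_{1/2})}\le\sqrt n/2$ for some such $L$, with $\sup\emptyset=0$. The \emph{effective critical set} is $\cC_r(u)=\{x:r_x\le r\}$. It contains $\cC(u)$ for every $r$.

\begin{theorem}[{\cite[Theorem 1.17]{CNV}}]\label{t:crit}
Let $u$ satisfy \eqref{eq}, \eqref{coef} and \eqref{freq}. For $\eta>0$ and $0<r\le1$,
\[
\Vol\big(B_r(\cC_r(u))\cap B_{1/2}\big)\le C(n,\lambda,\Lambda,\eta)\,r^{2-\eta}.
\]
\end{theorem}

Theorems \ref{t:strata} and \ref{t:crit} are proved in full in Sections \ref{s:poly} and \ref{s:ell}.

\paragraph{Hausdorff estimates}
For sufficiently smooth coefficients, \cite[Theorem 1.21]{CNV} also bounds $H^{n-2}(\cC(u)\cap B_{1/2})$, using an $\epsilon$-regularity lemma from \cite{HHL}. Section \ref{s:sharp}, which is not needed for the two theorems above, recovers this bound in the stronger form due to \cite{NV,HJ}.

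\begin{theorem}\label{t:sharp}
Theorem \ref{t:strata} holds with $r^{n-k}$ in place of $r^{n-k-\eta}$, and Theorem \ref{t:crit} holds with $C(n,\lambda,\Lambda)r^2$ on the right. Moreover, $H^{n-2}(\cC(u)\cap B_{1/2})\le C(n,\lambda,\Lambda)$.
\end{theorem}

\section{Polynomials}\label{s:poly}

No equation appears in this section. Fix $0\le k\le n-2$ and $\eta>0$. Write $\norm f_s=\sup_{B_s}|f|$, and let $\cP_D$ be the space of polynomials of degree at most $D$ which vanish at $0$. If $p^d$ denotes the part of $p\in\cP_D$ of degree $d$, then equivalence of norms and scaling give
\begin{equation}\label{norms}
\norm p_s\le\sum_{d=1}^D\norm{p^d}_1s^d\le C(n,D)\norm p_s .
\end{equation}
In particular, $\norm p_{\theta s}\ge c_0\theta^D\norm p_s$ for $0<\theta\le1$, where $c_0=c_0(n,D)\le1$.

\subsection{The Strata of a Polynomial}

\begin{lemma}\label{l:manifolds}
If $p$ is a nonconstant polynomial, then $\cS^k(p)$ is contained in finitely many smooth $k$-dimensional submanifolds of $\R^n$.
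\end{lemma}

\begin{proof}
Let $x\in\cS^k(p)$, and let $d$ be the degree of $q=T_xp$. Linear functions are $(n-1)$-symmetric, so $d\ge2$. Hence the derivatives $\partial^\gamma p$ with $|\gamma|=d-1$ vanish at $x$. A vector $\xi$ is orthogonal to all their gradients at $x$ exactly when $\partial_\xi q\equiv0$, and such vectors form a space of dimension at most $k$. So $n-k$ of these gradients are independent. Thus $x$ lies in one of the finitely many sets
\[
\{y:\ \partial^{\gamma_1}p(y)=\dots=\partial^{\gamma_{n-k}}p(y)=0,\ \text{the vectors }\nabla\partial^{\gamma_i}p(y)\text{ are independent}\}
\]
with $|\gamma_i|<\deg p$. Each of them is a $k$-dimensional submanifold, by the implicit function theorem.
\end{proof}

\subsection{The Covering Lemma}

In the next two lemmas, $f$ is a continuous function on $B_2$.

\begin{lemma}\label{l:open}
Let $p$ be a nonconstant polynomial and let $K\subseteq\overline B_1\setminus\cS^k(p)$ be compact. There is $\delta>0$ such that $\cS^k_{\eta,\delta}(f)\cap B_\delta(K)=\emptyset$ whenever $\norm{f-p}_2<\delta$.
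\end{lemma}

\begin{proof}
For each $y\in K$ there is $t\in(0,1)$ such that $p$ is $(k+1,\eta,t,y)$-symmetric. This is a strict inequality between quantities which depend continuously on the function and the point. So $f$ is $(k+1,\eta,t,y')$-symmetric for all $f$ uniformly close to $p$ and all $y'$ in a neighborhood of $y$. Finitely many of these neighborhoods cover $K$. Take $\delta$ so small that they cover $B_\delta(K)$, and smaller than the corresponding scales and tolerances.
\end{proof}

\begin{lemma}[Covering Lemma]\label{l:cover}
There is $\delta=\delta(n,D,k,\eta)\in(0,\frac12)$ with the following property. If $\norm{f-p}_2\le\delta\norm p_2$ for some nonzero $p\in\cP_D$, then $\cS^k_{\eta,\delta}(f)\cap\overline B_1$ is covered by finitely many balls whose diameters $t_i$ satisfy
\[
\delta\le t_i\le\tfrac12,\qquad \sum_i t_i^{k+\eta}\le1 .
\]
\end{lemma}

\begin{proof}
We may assume $\norm p_2=1$. First fix $p$. By Lemma \ref{l:manifolds}, $H^{k+\eta}(\cS^k(p))=0$. So $\cS^k(p)$ is covered by countably many open balls $U_i$ with diameters $t_i\le\frac12$ and $\sum t_i^{k+\eta}\le1$. Let $\delta_p<1$ be given by Lemma \ref{l:open} for $K=\overline B_1\setminus\bigcup U_i$. Finitely many $U_i$ cover the compact set $\overline B_1\setminus B_{\delta_p}(K)$. Keep these balls, and decrease $\delta_p$ below their diameters. The conclusion now holds, with $\delta_p$ or any smaller constant, for every $f$ with $\norm{f-p}_2<\delta_p$.

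The unit sphere of $\cP_D$ is compact. Cover it by finitely many of the sets $\{q:\norm{q-p}_2<\delta_p/2\}$, and let $\delta$ be the least of their radii.
\end{proof}

\section{Elliptic equations}\label{s:ell}

We use three classical facts. In (E1) and (E3), $v$ is a solution of \eqref{eq}, \eqref{coef} in $B_1$.
\begin{itemize}
\item[(E1)] For $t<1$ and $\alpha<1$, $\norm v_{C^{1,\alpha}(B_t)}\le C(n,\lambda,t,\alpha)\norm v_{L^2(B_1)}$. See \cite[Theorems 8.17 and 8.32, Corollary 8.36]{GT}.
\item[(E2)] If $a_0$ is a constant matrix as in \eqref{coef}, and $z\in W^{1,2}_0(B_{1/2})$ solves $\dv(a_0\nabla z)=\dv G+g$, then $\norm z_{L^\infty}\le C(n,\lambda)(\norm G_{L^\infty}+\norm g_{L^\infty})$. See \cite[Theorem 8.16]{GT}.
\item[(E3)] If for some $x\in B_1$ and every $N$ we have $\sup_{B_s(x)}|v|=O(s^N)$ as $s\to0$, then $v\equiv0$. See \cite{AKS} or \cite[Theorem 17.2.6]{Hor}.
\end{itemize}

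Consider a sequence of solutions of possibly different equations \eqref{eq}, \eqref{coef}, bounded in $W^{1,2}(B_1)$. By (E1) and the compactness of the Sobolev and trace embeddings, a subsequence converges weakly in $W^{1,2}(B_1)$, and strongly in $L^2(B_1)$, $L^2(\partial B_1)$ and $C^{1,\alpha}_{\rm loc}(B_1)$. The limit solves an equation of the same kind, since we may assume that the coefficients $a$ converge uniformly and the coefficients $b$ weakly-$*$.

Our theorems are unchanged if we normalize $u$ by $u(0)=0$ and $\fint_{\partial B_1}u^2=1$. Let $\cK$ be the set of pairs $(u,x)$, where $x\in\overline B_{3/4}$ and $u$ is normalized in this way and satisfies \eqref{eq}--\eqref{freq} for some coefficients. These $u$ are nonconstant and bounded in $W^{1,2}(B_1)$. By the previous paragraph, $\cK$ is compact for locally uniform convergence.

\subsection{Approximation by Polynomials}\label{ss:approx}

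For $(u,x)\in\cK$, $D\ge1$ and $0<s<1-|x|$, put $u_x=u(x+\cdot)-u(x)$ and
\[
m(s)=\norm{u_x}_s,\qquad e(s)=\min_{p\in\cP_D}\norm{u_x-p}_s,\qquad \rho(s)=\frac{e(s)}{m(s)}\le1 .
\]
Here $m(s)>0$ by (E3). Both $m$ and $e$ are nondecreasing in $s$, and for fixed $s\le\frac18$ they are continuous on $\cK$. For $s\le1-|x|$, the function $u_x(s\,\cdot)$ solves an equation \eqref{eq}, \eqref{coef} in $B_1$, with coefficients
\[
\tilde a(y)=a(x+sy),\qquad \tilde b(y)=s\,b(x+sy).
\]

\begin{lemma}\label{l:step}
There is $C_0=C_0(n,\lambda,D)$ such that, for $0<s\le\frac18$ and $0<\theta\le\frac14$,
\begin{align}
e(\theta s)&\le C_0\big(\theta^{D+1}e(s)+s\,m(s)\big),\label{upper}\\
m(\theta s)&\ge c_0\theta^Dm(s)-2e(s).\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Let $v=u_x(s\,\cdot)$, and choose $p\in\cP_D$ with $\norm{v-p}_1=e(s)$. Then
\[
\norm v_\theta\ge\norm p_\theta-e(s)\ge c_0\theta^D\big(m(s)-e(s)\big)-e(s),
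\]
which gives \eqref{lower}.

Let $a_0=a(x)$, and let $h$ solve $\dv(a_0\nabla h)=0$ in $B_{1/2}$ with $h=v$ on $\partial B_{1/2}$. Then
\[
\dv\big(a_0\nabla(v-h)\big)=\dv\big((a_0-\tilde a)\nabla v\big)-\tilde b\cdot\nabla v,\qquad |a_0-\tilde a|+|\tilde b|\le Cs .
\]
So (E1) and (E2) give $\norm{v-h}_{1/2}\le Cs\,m(s)$.

The function $h$ is harmonic after a linear change of variables. By the mean value property, $h=\varphi*h$ on $B_{1/4}$ for some $\varphi\in C_c^\infty(B_{1/4})$ whose derivatives of each order are bounded in terms of $n$ and $\lambda$. Since $\nabla^{D+1}p=0$, on $B_{1/4}$ we have
\[
|\nabla^{D+1}h|=|(\nabla^{D+1}\varphi)*(h-p)|\le C\big(e(s)+s\,m(s)\big).
\]
Approximating $v$ on $B_\theta$ by the Taylor polynomial of $h-h(0)$ of degree $D$, and using $|h(0)|\le Cs\,m(s)$, we obtain \eqref{upper}.
\end{proof}

\begin{proposition}\label{p:approx}
There are $D\ge1$, $\beta>0$ and $s_0\in(0,\frac18]$, depending only on $n,\lambda,\Lambda$, such that for all $(u,x)\in\cK$
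\begin{equation}\label{decay}
\rho(s)\le(s/s_0)^\beta\qquad\text{for }0<s\le s_0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{One good scale suffices.} Given $D$, fix $\theta\le\frac14$ with $2C_0\theta/c_0\le\frac12$. Put $A=2C_0/(c_0\theta^D)$ and $F(s)=\rho(s)+4As$. Call a scale $s\le\frac18$ \emph{good} if $F(s)<c_0\theta^D/4$. At a good scale, \eqref{lower} and \eqref{upper} give
\[
m(\theta s)\ge\tfrac12c_0\theta^Dm(s),\qquad \rho(\theta s)\le\tfrac12\rho(s)+As,\qquad F(\theta s)\le\tfrac12F(s).
\]
So if $s_0$ is good, then every $\theta^js_0$ is good and $F(\theta^js_0)\le2^{-j}F(s_0)$. For $\theta^{j+1}s_0\le s\le\theta^js_0$ it follows that
\[
\rho(s)\le\frac{e(\theta^js_0)}{m(\theta^{j+1}s_0)}\le\frac{2F(\theta^js_0)}{c_0\theta^D}\le2^{-j-1}.
\]
This implies \eqref{decay}, with $\beta$ defined by $\theta^\beta=\frac12$.

\emph{Each pair has a good scale for some $D$.} By (E3) there is $D\ge1$ such that $m(s)$ is not $O(s^D)$. Then for each $\tau\in(0,\frac14]$ there are arbitrarily small $s$ with $m(\tau s)\ge\tau^Dm(s)$; otherwise iteration would give $m(s)=O(s^D)$. For these $s$, \eqref{upper} and $e\le m$ give
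\[
\rho(\tau s)\le C_0(\tau+\tau^{-D}s).
\]
Taking first $\tau$ and then $s$ small, we find that $\tau s$ is good.

\emph{Uniformity.} For fixed $D$ and $s_0$, the pairs for which $s_0$ is good form an open subset of $\cK$. Finitely many of these sets cover $\cK$. Since $\rho$ does not increase with $D$, we may take the largest $D$ and the smallest $\beta$ and $s_0$ that occur.
\end{proof}

From now on $D$ has this value.

\subsection{Minkowski Type Estimates on the Strata}\label{ss:mink}

\begin{proof}[Proof of Theorem \ref{t:strata}, part 1]
Let $\delta$ be given by Lemma \ref{l:cover}. By Proposition \ref{p:approx}, there is $r_0\le\frac1{16}$, depending only on $n,\lambda,\Lambda,k,\eta$, such that $\rho(2s)\le\delta/2$ for all $s\le r_0$. Thus $f=u_x(s\,\cdot)$ satisfies the hypothesis of Lemma \ref{l:cover} for every $x\in\overline B_{3/4}$ and $s\le r_0$.

We may assume $r\le r_0$, since otherwise the estimate is trivial. Let $X$ be a maximal subset of $\cS^k_{\eta,r}\cap\overline B_{3/4}$ whose points are at mutual distance at least $r$. Then
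\begin{equation}\label{net}
\Vol\big(B_r(\cS^k_{\eta,r})\cap B_{1/2}\big)\le\Vol(B_{2r}(X))\le C(n)\,r^n\,\#X .
\end{equation}
We claim that for $r\le s\le r_0$, every $Y\subseteq X$ of diameter at most $s$ satisfies
\begin{equation}\label{claim}
\#Y\le(3/\delta)^n(s/r)^{k+\eta}.
\end{equation}
If $s\le r/\delta$, this follows by comparing volumes. Let $s>r/\delta$, and assume inductively that \eqref{claim} holds at all scales in $[r,s/2]$. Pick $x\in Y$ and put $f=u_x(s\,\cdot)$. Since $\delta s\ge r$, we have
\[
(Y-x)/s\subseteq\cS^k_{\eta,\delta}(f)\cap\overline B_1 .
\]
By Lemma \ref{l:cover}, $Y$ is a union of sets of diameter at most $t_is$, where $t_is\in[r,s/2]$. Hence
\[
\#Y\le\sum_i(3/\delta)^n(t_is/r)^{k+\eta}\le(3/\delta)^n(s/r)^{k+\eta},
\]
which proves \eqref{claim}. Dividing $\overline B_{3/4}$ into $C(n)r_0^{-n}$ sets of diameter at most $r_0$, we get $\#X\le Cr^{-k-\eta}$. Now use \eqref{net}.
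\end{proof}

\subsection{Minkowski Type Estimates on the Critical Set}

\begin{proof}[Proof of Theorem \ref{t:strata}, part 2]
We first note that for $(u,x)\in\cK$ and $0<s\le1-|x|$, the function $w=u_x(s\,\cdot)$ satisfies
\begin{equation}\label{reverse}
\norm w_{W^{1,2}(B_1)}\le C\,m(s/2)\le C'\norm w_{L^2(B_1)},
\end{equation}
with constants depending only on $n,\lambda,\Lambda$. The second inequality is (E1). For $s$ below some $s_1(n,\lambda,\Lambda)\le\frac1{16}$, \eqref{lower} and \eqref{decay} give $m(2s)\le Cm(s/2)$, and the first inequality follows from (E1). For $s\ge s_1$, its left side is bounded, while $m(s/2)\ge m(s_1/2)$ is bounded below by compactness of $\cK$.

Suppose that the assertion fails for $(u_j,x_j)\in\cK$, radii $r_j$ and $\eta_j\to0$. There are $s_j\ge r_j$ and normalized $(n-1)$-symmetric polynomials $P_j$ such that $v_j=T_{x_j,s_j}u_j$ satisfies $v_j-P_j\to0$ in $L^2(B_1)$. If $P_j$ has degree $d_j$, then
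\[
\fint_{B_1}P_j^2=\frac n{n+2d_j}\le1 .
\]
By \eqref{reverse}, the $v_j$ are bounded in $W^{1,2}(B_1)$. So a subsequence converges, as described at the start of this section, to a solution $v$ with $v(0)=0$ and $\fint_{\partial B_1}v^2=1$. Since $v\not\equiv0$, the $d_j$ are bounded along this subsequence. Therefore $v$ is a multiple of $(y\cdot\xi)^d$ for some unit vector $\xi$ and some $d\ge1$. Substituting this into the equation satisfied by $v$ gives
\begin{equation}\label{plug}
(d-1)\,a^{il}\xi_i\xi_l=-(y\cdot\xi)\,(\partial_ia^{il}+b^l)\,\xi_l\qquad\text{a.e. in }B_1 .
\end{equation}
The right side tends to $0$ near the hyperplane $y\cdot\xi=0$, so $d=1$. Thus $v=L$ is linear and normalized.

It remains to pass from the scale $s_j$ to the scale $r_j$. Put $t_j=r_j/s_j\le1$ and $g_j(y)=t_j^{-1}(v_j-L)(t_jy)$. Since $g_j(0)=0$ and $\nabla g_j(y)=\nabla(v_j-L)(t_jy)$, we have $g_j\to0$ in $C^{1,\alpha}(B_{1/2})$. Also $g_j\to0$ in $L^2(\partial B_1)$. For $t_j\le\frac12$ this follows from the convergence of $v_j$ in $C^1(B_{1/2})$, and for $t_j\ge\frac12$ from the compactness of the trace. Hence
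\[
T_{x_j,r_j}u_j=\frac{L+g_j}{\big(\fint_{\partial B_1}(L+g_j)^2\big)^{1/2}}\longrightarrow L\qquad\text{in }C^{1,\alpha}(B_{1/2}),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
We may assume $r\le\frac18$. Take $\bar\eta$ from part 2 of Theorem \ref{t:strata}, with $\epsilon=\sqrt n/2$ and $\alpha=0$. If $\eta'<\bar\eta$ and $x\in\overline B_{3/4}\setminus\cS^{n-2}_{\eta',2r}$, then $r_x\ge2r$. That is,
\begin{equation}\label{incl}
\cC_r(u)\cap\overline B_{3/4}\subseteq\cS^{n-2}_{\eta',2r}.
\end{equation}
Apply part 1 with $k=n-2$, radius $2r$ and $\eta'=\min(\eta,\bar\eta/2)$.
\end{proof}

\section{The Sharp Exponent and the Hausdorff Bound}\label{s:sharp}

To prove Theorem \ref{t:sharp}, we show that the set $X$ in \eqref{net} has boundedly many points in each suitably chosen slice of thickness $r$. Slices are also used in \cite{HS,HHL,HHHN}, where their points are counted algebraically. Here we count the scales at which one point of a slice can see the others.

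\subsection{One Polynomial for All Scales}

So far we have not used the rate in \eqref{decay}. It yields the following form of the quantitative uniqueness of tangent maps \cite{NV,HJ}, which is analogous to Levinson's theorem on asymptotic integration \cite{Lev}.

\begin{lemma}\label{l:one}
For $\epsilon>0$ there is $r_0(n,\lambda,\Lambda,\epsilon)\in(0,\frac18]$ such that every $(u,x)\in\cK$ admits a nonzero $P\in\cP_D$ with $\norm{u_x-P}_s\le\epsilon\norm P_s$ for all $s\le r_0$.
\end{lemma}

\begin{proof}
Within this proof put $s_j=2^{-j}r_0$ and $m_j=m(s_j)$ for $j\ge0$. By Proposition \ref{p:approx}, $\sigma=\sum_j\rho(s_j)$ is as small as we like if $r_0$ is small. Choose $p_j\in\cP_D$ with $\norm{u_x-p_j}_{s_j}=e(s_j)$. Then $\norm{p_j}_{s_j}\le2m_j$ and $\norm{p_{j+1}-p_j}_{s_{j+1}}\le2e(s_j)$. So by \eqref{norms},
\begin{equation}\label{increments}
\norm{p_j^d}_1\le Cm_js_j^{-d},\qquad \norm{p_{j+1}^d-p_j^d}_1\le C\rho(s_j)\,m_js_j^{-d}.
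\end{equation}
Fix $J$, and consider only indices $j\le J$. For $1\le d\le D$, let $w_d=\min_jm_js_j^{-d}$, attained at $j=j(d)$. Define
\[
P=\sum_dp^d_{j(d)},\qquad \mu(s)=\max_dw_ds^d,\qquad M=\max_j\frac{m_j}{\mu(s_j)} .
\]
Then $\mu(s_j)\le m_j$, and $\norm P_s\le C\mu(s)$ by \eqref{increments}.

The function $\mu(s)s^{-d}$ is convex in $\log s$. It is at least $w_d$, with equality at $s_{j(d)}$. Hence for $i$ between $j$ and $j(d)$,
\[
m_is_i^{-d}\le M\mu(s_i)s_i^{-d}\le M\mu(s_j)s_j^{-d}.
\]
Summing the increments in \eqref{increments} gives $\norm{p_j^d-P^d}_1\le C\sigma M\mu(s_j)s_j^{-d}$. Since also $e(s_j)\le\sigma M\mu(s_j)$, we obtain
\[
\norm{u_x-P}_{s_j}\le C\sigma M\mu(s_j).
\]
It follows that $m_j\le C(1+\sigma M)\mu(s_j)$ for all $j\le J$, so $M\le C(1+\sigma M)$. For small $\sigma$ this bounds $M$ independently of $J$. Thus $\norm{u_x-P}_{s_j}\le C\sigma m_j$ for $j\le J$.

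Let $J\to\infty$ along a subsequence for which $P$ converges. The limit satisfies the last inequality for all $j$. For small $\sigma$ we then have $m_j\le2\norm P_{s_j}$. By \eqref{norms}, $\norm{u_x-P}_s\le C\sigma\norm P_s$ whenever $s_{j+1}\le s\le s_j$.
\end{proof}

\subsection{Slicing}

Fix $k\le n-2$ and $\eta>0$. Let $\cQ$ be the compact set of tuples $Q=(Q_1,\dots,Q_D)$, where $Q_d$ is a homogeneous polynomial of degree $d$ with $\norm{Q_d}_1=1$.

\begin{lemma}\label{l:slice}
There are $\delta\in(0,1)$ and a finite family $\cW$ of $(n-k)$-dimensional subspaces, depending only on $n,D,k,\eta$, such that every $Q\in\cQ$ admits $W\in\cW$ with the following property. If $f$ is continuous on $B_2$ and $\norm{f-Q_d}_2<\delta$ for some $d$, then every unit vector $z\in\cS^k_{\eta,\delta}(f)$ has $\dist(z,W)\ge\delta$.
\end{lemma}

\begin{proof}
Fix $Q$. The set $\Sigma=\bigcup_d\cS^k(Q_d)\setminus\{0\}$ is invariant under dilations. By Lemma \ref{l:manifolds}, it lies in finitely many $k$-dimensional submanifolds $Z\subseteq\R^n\setminus\{0\}$. The map $(\pi,y)\mapsto\pi y$ from $\R^{k\times n}\times Z$ to $\R^k$ is a submersion. By the transversality theorem \cite[Chapter 2, \S3]{GP}, for almost every $\pi$ the origin is a regular value of each $\pi|_Z$. Choose such a $\pi$ of rank $k$ and put $W=\ker\pi$; for $k=0$ this means $W=\R^n$. Then $W\cap\Sigma$ is countable and dilation invariant, hence empty.

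Lemma \ref{l:open}, applied to each $Q_d$ with $K=W\cap\partial B_1$, gives a common constant $\delta_Q<1$. A unit vector within $\delta_Q/2$ of $W$ is within $\delta_Q$ of $K$. So the required property holds, with this $W$ and with $\delta_Q/2$, for all tuples within $\delta_Q/2$ of $Q$ in the norm $\norm\cdot_2$. Finitely many such neighborhoods cover $\cQ$.
\end{proof}

\begin{lemma}\label{l:count}
Let $Y\subseteq\R^n$ be finite. Suppose that for each $x\in Y$, the distances from $x$ to the other points of $Y$ lie in at most $N$ of the intervals $[2^j,2^{j+1})$, $j\in\mathbb Z$. Then $\#Y\le C(n)^N$.
\end{lemma}

\begin{proof}
This is clear for $N=0$. If $Y$ has diameter $\ell>0$, divide it into $C(n)$ pieces of diameter at most $\ell/4$. Each $x\in Y$ is at distance at least $\ell/2$ from some point of $Y$, and the interval containing this distance does not occur within the piece of $x$. So each piece satisfies the hypothesis with $N-1$.
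\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Take $\delta$ and $\cW$ from Lemma \ref{l:slice}, and $r_0$ from Lemma \ref{l:one} with $\epsilon=2^{-D-2}\delta/D$. Let $r\le\frac14$, and let $X$ be as in \eqref{net}. We show that $\#X\le Cr^{-k}$.

For $x\in X$, write the polynomial of Lemma \ref{l:one} as $\sum_d\kappa_dQ_d$, with $\kappa_d\ge0$ and $Q\in\cQ$. Let $W_x\in\cW$ correspond to $Q$. Call $s$ \emph{exceptional} for $x$ if two of the nonzero numbers $\kappa_ds^d$ have ratio in $(\epsilon,1/\epsilon)$. The exceptional scales lie in at most $D^2$ intervals of the form $(t,\epsilon^{-2}t)$. If $s\le r_0/2$ is not exceptional and $\kappa_ds^d$ is the largest term, then
\begin{equation}\label{dominant}
f=\frac{u_x(s\,\cdot)}{\kappa_ds^d}\qquad\text{satisfies}\qquad\norm{f-Q_d}_2\le2^{D+1}D\epsilon<\delta .
\end{equation}

Divide $X$ first according to the value $W$ of $W_x$, and then into classes whose projections to $W^\perp$ have diameter at most $r$. This requires at most $Cr^{-k}$ classes. Let $x\ne y$ lie in one class, and put $s=|y-x|$ and $z=(y-x)/s$. If $r/\delta<s\le r_0/2$, then
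\[
\dist(z,W)<\delta\qquad\text{and}\qquad z\in\cS^k_{\eta,\delta}\big(u_x(s\,\cdot)\big).
\]
By \eqref{dominant} and Lemma \ref{l:slice}, $s$ must be exceptional for $x$. Thus all distances from $x$ within its class lie in $[r,r/\delta]$, in $[r_0/2,2]$, or in the exceptional intervals of $x$. Together these meet at most $N(n,\lambda,\Lambda,\eta)$ dyadic intervals. By Lemma \ref{l:count}, each class has at most $C(n)^N$ points.

Hence $\#X\le Cr^{-k}$, and \eqref{net} gives the estimate on the strata. The estimate on $\cC_r(u)$ follows from \eqref{incl} with $\eta'=\bar\eta/2$. The same inclusion shows that $\cC(u)\cap B_{1/2}$ is covered by $Cr^{2-n}$ balls of radius $2r$ for every small $r$, which bounds its $H^{n-2}$ measure.
\end{proof}

\section{The Singular Set}

Suppose that a term $c\,u$ with $|c|\le\lambda$ is added to \eqref{eq}. It is observed in \cite{CNV} that the estimates persist on the zero set of $u$. Our proofs also give this: the theorems above hold once $\cS^k_{\eta,r}$, $\cC_r(u)$ and $\cC(u)$ are intersected with $u^{-1}(0)$, with $u(x)=0$ in part 2 of Theorem \ref{t:strata}.

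Facts (E1)--(E3) remain valid. Let $\cK$ now consist of the pairs $(u,x)$ satisfying \eqref{freq}, with
\[
\fint_{\partial B_1}(u-u(0))^2=1,\qquad x\in\overline B_{3/4},\qquad u(x)=0 .
\]
The functions $u-u(0)$ are bounded in $W^{1,2}(B_1)$. The numbers $u(0)$ are bounded too. Otherwise $u/u(0)$ would tend to $1$ along a sequence, in $L^2$ and hence locally uniformly by (E1), which is incompatible with $u(x)=0$. So $\cK$ is compact.

For a pair in $\cK$, the function $u_x$ is a translate of $u$, and so is again a solution. The proof of Lemma \ref{l:step} acquires a term bounded by $\lambda s^2m(s)$, and \eqref{plug} acquires a term bounded by $\lambda(y\cdot\xi)^2$. Neither affects the conclusion. Nothing else changes, because we approximate $u$ only on balls centered at points of the set being estimated.

\begin{thebibliography}{HHHN99}
\small

\bibitem[AKS62]{AKS} N.~Aronszajn, A.~Krzywicki and J.~Szarski, A unique continuation theorem for exterior differential forms on Riemannian manifolds, \emph{Ark. Mat.} 4 (1962), 417--453.

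\bibitem[BET17]{BET} M.~Badger, M.~Engelstein and T.~Toro, Structure of sets which are well approximated by zero sets of harmonic polynomials, \emph{Anal. PDE} 10 (2017), 1455--1495.

\bibitem[BL15]{BL} M.~Badger and S.~Lewis, Local set approximation: Mattila--Vuorinen type sets, Reifenberg type sets, and tangent sets, \emph{Forum Math. Sigma} 3 (2015), e24.

\bibitem[Caf89]{Caf} L.~Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, \emph{Ann. of Math.} 130 (1989), 189--213.

\bibitem[CF85]{CF} L.~Caffarelli and A.~Friedman, Partial regularity of the zero-set of solutions of linear and superlinear elliptic equations, \emph{J. Differential Equations} 60 (1985), 420--433.

\bibitem[CNV15]{CNV} J.~Cheeger, A.~Naber and D.~Valtorta, Critical sets of elliptic equations, \emph{Comm. Pure Appl. Math.} 68 (2015), 173--209; arXiv:1207.4236.

\bibitem[FGJW26]{FGJW} B.~Foster, J.~Greilhuber, X.~Jiang and Z.~Wang, Sharp upper bounds for critical sets of harmonic functions, arXiv:2612.11442.

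\bibitem[GL87]{GL} N.~Garofalo and F.-H.~Lin, Unique continuation for elliptic operators: a geometric-variational approach, \emph{Comm. Pure Appl. Math.} 40 (1987), 347--366.

\bibitem[GT01]{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[GP74]{GP} V.~Guillemin and A.~Pollack, \emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem[Han94]{Han} Q.~Han, Singular sets of solutions to elliptic equations, \emph{Indiana Univ. Math. J.} 43 (1994), 983--1002.

\bibitem[HHL98]{HHL} Q.~Han, R.~Hardt and F.-H.~Lin, Geometric measure of singular sets of elliptic equations, \emph{Comm. Pure Appl. Math.} 51 (1998), 1425--1443.

\bibitem[HHHN99]{HHHN} R.~Hardt, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and N.~Nadirashvili, Critical sets of solutions to elliptic equations, \emph{J. Differential Geom.} 51 (1999), 359--373.

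\bibitem[HS89]{HS} R.~Hardt and L.~Simon, Nodal sets for solutions of elliptic equations, \emph{J. Differential Geom.} 30 (1989), 505--522.

\bibitem[H\"or85]{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem[HJ23]{HJ} Y.~Huang and W.~Jiang, Volume estimates for singular sets and critical sets of elliptic equations with H\"older coefficients, arXiv:2309.08089.

\bibitem[JW26]{JW} W.~Jiang and J.~Wang, Geometric sets of elliptic equations with Dini coefficients, arXiv:2609.17224.

\bibitem[Lev48]{Lev} N.~Levinson, The asymptotic nature of solutions of linear systems of differential equations, \emph{Duke Math. J.} 15 (1948), 111--126.

\bibitem[NV17]{NV} A.~Naber and D.~Valtorta, Volume estimates on the critical sets of solutions to elliptic PDEs, \emph{Comm. Pure Appl. Math.} 70 (2017), 1835--1897.

\bibitem[SZ26]{SZ} Z.~Shen and J.~Zhuge, A near-quadratic bound for critical sets of harmonic functions, arXiv:2611.29500.

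\end{thebibliography}

\end{document}
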